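\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,hmargin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lam}{\widetilde\Lambda}
\newcommand{\CF}{\widetilde{\mathcal F}}
\newcommand{\LL}{\mathbb{LL}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathbf f}

\title{The \(H_3\) relation in the Hecke category by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the three-color relation of type \(H_3\) without a computer. Its lower terms are a sum of twelve recursively defined morphisms, whose scalars are \(1\), \(\varphi\) and \(\varphi^{-1}\), where \(\varphi\) is the golden ratio. We then give a finite formula for the coefficients of the relation in any double leaves basis, and show that they are polynomials over \(\mathbb Z[\varphi]\).
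\end{abstract}

\maketitle

\section{Introduction}

The Hecke category of a Coxeter system was described by generators and relations by Elias and Williamson \cite{EW16}. Each finite parabolic subgroup of rank three contributes one relation, which compares two rex morphisms between reduced expressions of its longest element. In type \(H_3\) the two morphisms differ by lower terms, and these were left undetermined in \cite[\S1.4.3]{EW16}.

The lower terms have recently been found by machine. Nechitailo \cite{Nec26} obtained a combination of \(43424\) double leaves, and proved the relation by an exact verification taking about fifteen hours. Sandvik \cite{San26} used another starting expression, for which his program finds \(125\) double leaves, and condensed the result to a difference of two thick diagrams. His formula is more compact than ours. Our aim is a proof that can be checked on paper.

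Let \(\varphi=(1+\sqrt5)/2\) and \(R=\mathbb Q(\varphi)[\alpha_s,\alpha_t,\alpha_u]\). Let \(\Lam\) be the localization functor on the diagrammatic category without three-color relations. Consider the reduced expressions
\[
\x=utstuststuststs,\qquad \y=ststsutstsutstu
\]
of the longest element, and the rex morphisms \(P_L,P_R\colon\x\to\y\) of \cite[\S1.4.3]{EW16}.

\begin{theoremletter}\label{th:A}
The following statements hold in the geometric realization of \(H_3\).
\begin{enumerate}
\item Let \(Z\) be the sum \eqref{eq:Z} of twelve morphisms, each factoring through a word of length \(13\). Then
\[\Lam(P_L)-\Lam(P_R)=\Lam(Z).\]
\item For every choice of light leaves there is exactly one \(R\)-linear combination \(Z_{H_3}\) of double leaves such that
\[\Lam(P_L)-\Lam(P_R)=\Lam(Z_{H_3}).\]
Its coefficients are given by \eqref{eq:coef} and lie in \(\mathbb Z[\varphi][\alpha_s,\alpha_t,\alpha_u]\).
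\end{enumerate}
\end{theoremletter}

Part (2) is the main theorem of \cite{Nec26}, with the coefficients specified by a formula instead of a data file. By uniqueness, \(Z_{H_3}\) is the element tabulated there when the same light leaves are used. We do not evaluate the formula numerically, so we neither recheck the entries of that file nor recount them. Part (1) writes down the same lower terms without any expansion. The proof works for any reduced expression \(\x\) and any two rex morphisms \(\x\to\y\).

The idea is to project onto the indecomposable summand of the longest element. After this projection all rex morphisms agree, because they lie in a one-dimensional space. It therefore suffices to write the projector as the identity plus explicit lower terms. This is a small problem: \(\y\) begins with the longest element of \(\langle s,t\rangle\), and this subgroup has only twelve cosets.

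Projectors are built here by a recursion modelled on that of Wenzl \cite{Wen87}. For Hecke categories such recursions were developed by Elias \cite{Eli16a} in the dihedral case, and in general by Elias, Rogel and Tubbenhauer \cite{ERT25}. Section~4E of the latter paper has a closed formula for local intersection forms of the kind met in Lemma~\ref{lem:scalar}; we compute the few that we need directly. The link between rex morphisms and the top projector appears in type \(A\) in \cite{Eli16b}. What we add is the projector for \(\y\) and its use for the \(H_3\) relation. The triangular system in part (2) is the one solved by machine in \cite{Nec26,San26}.

Section~\ref{sec:setup} states the results we quote, namely the existence of two standard functors and Soergel's Hom formula, and defines \(Z\). Sections~\ref{sec:comp} and~\ref{sec:dl} prove the two parts of the theorem. Section~\ref{sec:con} concerns other realizations.

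\section{Setup}\label{sec:setup}

\subsection{The geometric realization}\label{ss:real}
Let \(W\) be generated by \(S=\{s,t,u\}\), with \(m_{st}=5\), \(m_{tu}=3\) and \(m_{su}=2\). For distinct \(q,r\in S\) we have
\[
r(\alpha_q)=\alpha_q+a_{qr}\alpha_r,\qquad a_{qr}=a_{rq},\qquad a_{st}=\varphi,\quad a_{tu}=1,\quad a_{su}=0.
\]
The roots have degree \(2\) and form the set \(\Phi\). Put \(K=\mathbb Q(\varphi)\) and \(R_0=\mathbb Z[\varphi][\alpha_s,\alpha_t,\alpha_u]\).

For \(0\le n\le15\) let \(\y_n\) consist of the first \(n\) letters of \(\y\). We need one more word, \(\y_{10'}=\y_9u\). Let \(w_n\in W\) be the product of \(\y_n\). For \(n\neq0\) write \(\y_n=\y_{n^-}r_n\) with \(r_n\in S\). Thus \(n^-=n-1\), except that \((10')^-=9\).

Let \(W_I=\langle s,t\rangle\). Identify a coset \(W_Iw\) with the point \(w^{-1}\omega\), where \(\omega\) has coordinates \((\alpha_s,\alpha_t,\alpha_u)=(0,0,1)\). A generator \(r\) raises, lowers or fixes a coset according as its \(r\)-coordinate is positive, negative or zero. The points \(w_n^{-1}\omega\) are
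\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
5:&(0,0,1)&9:&(1,-\varphi,\varphi)&12:&(\varphi,-\varphi,0)\\
6:&(0,1,-1)&10:&(-1,0,\varphi)&13:&(-\varphi,1,0)\\
7:&(\varphi,-1,0)&10':&(1,0,-\varphi)&14:&(0,-1,1)\\
8:&(-\varphi,\varphi,0)&11:&(-1,\varphi,-\varphi)&15:&(0,0,-1).
\end{array}
\]
These are all twelve cosets, and the raising moves are
\begin{equation}\label{eq:graph}
\begin{gathered}
5\xrightarrow{u}6\xrightarrow{t}7\xrightarrow{s}8\xrightarrow{t}9,\qquad
9\xrightarrow{s}10\xrightarrow{u}11,\\
9\xrightarrow{u}10'\xrightarrow{s}11,\qquad
11\xrightarrow{t}12\xrightarrow{s}13\xrightarrow{t}14\xrightarrow{u}15.
\end{gathered}
\end{equation}
Hence every \(\y_n\) is reduced. For \(n\ge5\) the element \(w_n\) is the longest in its coset, and \(w_nr<w_n\) exactly when the \(r\)-coordinate is not positive.

\subsection{The pre-Hecke category and its localization}\label{ss:loc}
The objects are words in \(S\). Morphisms are generated by polynomials, the dots \(d_r\colon r\to\emptyset\) and \(\bar d_r\) of degree \(1\), the trivalent vertices \(\mu_r\colon rr\to r\) and \(\bar\mu_r\) of degree \(-1\), and the \(2m\)-valent vertices of degree \(0\). A bar denotes the vertical flip. We impose the one-color and two-color relations of \cite{EW16}, among them \(d_r\bar d_r=\alpha_r\) and \(\mu_r(1\otimes\bar d_r)=1\). A \emph{rex morphism} is a composite of \(2m\)-valent vertices between reduced words.

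The monoidal functor \(\Lam\) of \cite{EW23} sends a morphism to a matrix over \(\operatorname{Frac}(R)\). Columns and rows are indexed by subexpressions of the source and target, and an entry vanishes unless the two endpoints agree. In a tensor product, an entry of the right factor is twisted by the endpoint of the left factor. For equal endpoints, the entries of the generators are:
\begin{itemize}
\item \(\alpha_r\) for \(d_r\), and \(1\) for \(\bar d_r\) and for \(\mu_r\);
\item \((-1)^{e_1}/\alpha_r\) in row \((e_1,e_2)\) for \(\bar\mu_r\);
\item \(\pi/\zeta(\e)\) in row \(\e\) for the \(2m\)-valent vertex with target \((q_1,\dots,q_m)\). Here \(\pi\) is the product of the positive roots of the dihedral subgroup, and \(\zeta(\e)=\prod_{i=1}^m q_1^{e_1}\cdots q_{i-1}^{e_{i-1}}(\alpha_{q_i})\).
\end{itemize}

We write \(h_g\) for the block of \(\Lam(h)\) at the endpoint \(g\). Call \(g\) \emph{near} \(w\) if \(g\le w\) and \(\ell(g)\ge\ell(w)-1\). A reduced word for \(w\) has exactly one subexpression with such an endpoint, since deleting different letters gives different elements. So if \(h\) is a morphism between reduced words for \(w\), and \(g\) is near \(w\), then \(h_g\) is a single entry. We call \(h_w\) the \emph{top entry}.

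\begin{lemma}\label{lem:rex}
If \(\rho\) is a rex morphism for \(w\) and \(g\) is near \(w\), then \(\rho_g=1\).
\end{lemma}

\begin{proof}
We may assume that \(\rho\) has one vertex. The part \(\e\) of the target subexpression on this vertex has at most one zero and selects a reduced word. So \(\e\) is \((1,\dots,1)\), \((1,\dots,1,0)\) or \((0,1,\dots,1)\). In each case the factors of \(\zeta(\e)\) are the \(m\) positive roots, each taken once.
\end{proof}

\subsection{Soergel bimodules}
The Hecke algebra has standard basis \(H_w\). With \(b_r=H_r+v\) we have
\begin{equation}\label{eq:hecke}
H_wb_r=H_{wr}+v^{\pm1}H_w,
\end{equation}
where the sign is \(+\) if \(wr>w\) and \(-\) otherwise. Let \((\ ,\ )\) be the \(\mathbb Z[v^{\pm1}]\)-bilinear form making the \(H_w\) orthonormal. Right multiplication by \(b_r\) is self-adjoint for it. We quote two facts.

First, there is a monoidal functor \(\CF\) from the pre-Hecke category to Soergel bimodules, sending a word \(\mathbf a\) to the Bott--Samelson bimodule \(B_{\mathbf a}\), whose localization is \(\Lam\); see \cite[\S5.3]{EW16} and \cite[\S5]{EW23}. As \(B_{\mathbf a}\) is free over \(R\), two morphisms have the same image under \(\CF\) if and only if they have the same image under \(\Lam\).

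Second, every Soergel bimodule \(X\) has a class \([X]\) in the Hecke algebra. It is additive on direct sums, with \([R]=1\) and \([X\otimes_RB_r]=[X]b_r\). If \([X]\) and \([Y]\) are invariant under the Kazhdan--Lusztig involution, then
\begin{equation}\label{eq:hom}
\Hom^\bullet(X,Y)\text{ is a free \(R\)-module of graded rank }([X],[Y]),
\end{equation}
where \(v^k\) counts a generator of degree \(k\). This is \cite[Theorems 1.10, 5.3, 5.15 and 6.14]{Soe07}. If the rank has no negative powers of \(v\), its constant term is \(\dim_K\Hom^0(X,Y)\).

\subsection{The relation}
All the data needed for \(Z\) are in the following table.
\[
\begin{array}{c|ccccccccccccc}
n&3&4&5&7&8&9&10&10'&12&12&13&14&15\\
j&1&2&3&5&6&7&8&8&10&10'&11&12&13\\ \hline
q_{nj}&t&s&t&u&t&s&t&t&u&s&t&s&t\\
r_n&s&t&s&t&s&t&s&u&t&t&s&t&u\\ \hline
\gamma_{nj}&\varphi^{-1}&1&\varphi&1&\varphi^{-1}&1&\varphi&1&1&\varphi^{-1}&1&\varphi&1
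\end{array}
\]
In the column \((n,j)\), the word \(\y_j\) arises from \(\y_{n^-}\) by deleting a letter \(q_{nj}\). This is the last letter, except in the column \((12,10')\), where it is the \(s\) in \(\y_{11}=\y_9su\). In all cases \(w_j=w_{n^-}q_{nj}\). Let \(d_{nj}\colon\y_{n^-}\to\y_j\) be the dot on this letter.

By Subsection~\ref{ss:real}, every column has \(w_jr_n<w_j\). Choose any rex morphism \(\rho\) from \(\y_j\) to a word ending in \(r_n\), and define the degree zero morphism
\[
p_{nj}=\bar\rho\circ(1\otimes\mu_{r_n})\circ(\rho\,d_{nj}\otimes1)\colon\ \y_n\longrightarrow\y_j.
\]
Starting from \(E_0=1\), define endomorphisms of \(\y_n\) by
\begin{equation}\label{eq:E}
F_n=E_{n^-}\otimes1,\qquad
T_{nj}=\gamma_{nj}\,F_n\,\bar p_{nj}\,E_j\,p_{nj}\,F_n,\qquad
E_n=F_n+\sum_jT_{nj}.
\end{equation}
Here and below \(\sum_j\) runs over the columns \((n,j)\) with the given \(n\), and may be empty. Since \(E_n-1\) is a sum of morphisms factoring through words of length \(\ell(w_n)-2\), we have
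\begin{equation}\label{eq:near}
(E_n)_g=1\quad\text{for \(g\) near \(w_n\).}
\end{equation}
Finally, summing over the twelve columns with \(n\ne10'\), put
\begin{equation}\label{eq:Z}
Z=-\sum_{(n,j)}(T_{nj}\otimes1)\circ(P_L-P_R)=(1-E_{15})\circ(P_L-P_R).
\end{equation}
Each summand passes through \(\y_j\) followed by the last \(15-n\) letters of \(\y\). This word has length \(13\), so each summand is a lower term.

\section{Computation}\label{sec:comp}

\subsection{The Hecke algebra}
We first find the classes that the images of the \(E_n\) will have.

\begin{lemma}\label{lem:hecke}
There are elements \(C_n\in H_{w_n}+\sum_wv\mathbb Z[v]H_w\) such that \(C_0=1\) and
\begin{equation}\label{eq:C}
C_{n^-}b_{r_n}=C_n+\sum_jC_j.
\end{equation}
Moreover \(C_{15}=\sum_{w\in W}v^{15-\ell(w)}H_w\).
\end{lemma}

\begin{proof}
For \(n\le5\) take \(C_n=\sum_{w\le w_n}v^{n-\ell(w)}H_w\). Then \eqref{eq:C} is the usual dihedral multiplication rule.

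For \(n\ge5\) put
\[
M_n=\sum_{w\in W_Iw_n}v^{\ell(w_n)-\ell(w)}H_w,\qquad
N_n=M_n+\sum_{\substack{k\ge5\\ \ell(w_k)<\ell(w_n)}}v^{\ell(w_n)-\ell(w_k)}M_k.
\]
By \eqref{eq:hecke}, an arrow \(k\xrightarrow{r}n\) in \eqref{eq:graph} gives \(M_kb_r=M_n+vM_k\). Also, \(b_r\) acts by \(v+v^{-1}\) on any sum \(\sum v^{-\ell(w)}H_w\) over a set stable under right multiplication by \(r\).

Let \(n\in\{7,8,9,10,10',13,14,15\}\), \(k=n^-\) and \(j=k^-\). Then \(N_k=M_k+vN_j\), and \eqref{eq:graph} shows that the support of \(N_j\) is stable under \(r_n\). Hence
\[
N_kb_{r_n}=M_n+vM_k+(v^2+1)N_j=N_n+N_j.
\]
For the other three products write
\[
N_{10}=M_{10}+vM_9+v^2N_8,\qquad N_{11}=M_{11}+v(N_{10}+N_{10'}-vN_9).
\]
The support of \(N_8\) is stable under \(u\), and that of the bracket under \(t\). So
\[
N_5b_u=N_6,\qquad N_{10}b_u=N_{11}+vN_8,\qquad N_{11}b_t=N_{12}+N_{10}+N_{10'}-vN_9.
\]
Set \(C_n=N_n+vN_{19-n}\) for \(11\le n\le14\), and \(C_n=N_n\) for the other \(n\ge5\). We have just proved \eqref{eq:C} for \(\ell(w_n)\le11\). The remaining cases are
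\begin{align*}
C_{11}b_t&=(N_{12}+N_{10}+N_{10'}-vN_9)+v(N_9+N_7)=C_{12}+C_{10}+C_{10'},\\
C_{12}b_s&=(N_{13}+N_{11})+v(N_8+N_6)=C_{13}+C_{11},\\
C_{13}b_t&=(N_{14}+N_{12})+v(N_7+N_5)=C_{14}+C_{12},\\
C_{14}b_u&=(N_{15}+N_{13})+vN_6=C_{15}+C_{13}.\qedhere
\end{align*}
\end{proof}

By \eqref{eq:C} and induction, the \(C_n\) are invariant under the Kazhdan--Lusztig involution. Clearly
\begin{equation}\label{eq:orth}
(C_i,C_j)\in\delta_{ij}+v\mathbb Z[v].
\end{equation}

\subsection{The scalars}
The next lemma accounts for the last row of the table.

\begin{lemma}\label{lem:scalar}
For every column, the top entry of \(p_{nj}F_n\bar p_{nj}\) is \(-1/\gamma_{nj}\).
\end{lemma}

\begin{proof}
Write \(w=w_j\), \(q=q_{nj}\), \(r=r_n\) and \(h=d_{nj}E_{n^-}\bar d_{nj}\in\End(\y_j)\). Then
\[
p_{nj}F_n\bar p_{nj}=\bar\rho\,(1\otimes\mu_r)\,(\rho h\bar\rho\otimes1)\,(1\otimes\bar\mu_r)\,\rho.
\]
The split sends \((1,\dots,1)\) to \((1,\dots,1,1,0)\) and \((1,\dots,1,0,1)\), with entries \(1/w(\alpha_r)\) and \(-1/w(\alpha_r)\). The merge sends both back with entry \(1\). By Lemma~\ref{lem:rex}, the top entry is therefore
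\begin{equation}\label{eq:kappa}
\kappa=\frac{h_w-h_{wr}}{w(\alpha_r)}.
\end{equation}

To evaluate this, let \(h^k\in\End(\y_{k^-})\) be obtained from \(E_k\) by putting dots on both ends of the last strand. We claim that for \(g\) near \(w_{k^-}\),
\begin{equation}\label{eq:h}
h^k_g=g(\alpha_{r_k})+\sum_{i\,:\,w_i=g}\gamma_{ki}\,g(\alpha_{q_{ki}}),
\end{equation}
where the sum is over columns \((k,i)\). Indeed, \(p_{ki}(1\otimes\bar d_{r_k})=\bar\rho_i\rho_i\,d_{ki}\), where \(\rho_i\) is the rex morphism used in \(p_{ki}\). So \eqref{eq:E} gives
\[
h^k=E_{k^-}^2\otimes\alpha_{r_k}+\sum_i\gamma_{ki}\,E_{k^-}\,\bar d_{ki}\,\bar\rho_i\rho_i\,E_i\,\bar\rho_i\rho_i\,d_{ki}\,E_{k^-}.
\]
The \(i\)-th summand passes through \(\y_i\), so it contributes to the block \(g\) only if \(g=w_i\). In the blocks that contribute, the \(E\)'s and \(\rho\)'s equal \(1\), by \eqref{eq:near} and Lemma~\ref{lem:rex}. The entry of \(d_{ki}\) is \(w_i(\alpha_{q_{ki}})\); for the column \((12,10')\) this uses \(u(\alpha_s)=\alpha_s\). The claim follows.

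Suppose first that \((n,j)\ne(12,10')\). Then \(h=h^k\) with \(k=n^-\), and \(r_k=q\). Let \(\gamma'=\gamma_{ki}\) if there is a column \((k,i)\) with \(q_{ki}=r\), and let \(\gamma'=0\) otherwise. Since \(w_i=wq_{ki}\), formula \eqref{eq:h} gives
\[
h_w=w(\alpha_q),\qquad h_{wr}=wr(\alpha_q)+\gamma'\,wr(\alpha_r)=w(\alpha_q)+(a_{qr}-\gamma')\,w(\alpha_r).
\]
Thus \(-\kappa=a_{qr}-\gamma'\). Reading \(\gamma'\) from the table, we get
\[
\begin{array}{c|cccc}
n&3,\ 8&7,\ 10',\ 12,\ 15&4,\ 9,\ 13&5,\ 10,\ 14\\ \hline
a_{qr}-\gamma'&\varphi-0&1-0&\varphi-\varphi^{-1}=1&\varphi-1=\varphi^{-1}
\end{array}
\]
and each value is \(1/\gamma_{nj}\).

In the column \((12,10')\) we have \(w=w_9u\), \(r=t\) and \(h=h^{10}\otimes1_u\). For \(g\in\{w,wt\}\), the subexpression of \(\y_9u\) with endpoint \(g\) ends in \(1\), because \(g\ne wu\). Moreover \(gu\neq wut=w_8\). So \eqref{eq:h} gives \(h_g=h^{10}_{gu}=gu(\alpha_s)=g(\alpha_s)\), and \(-\kappa=a_{st}=\varphi\).
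\end{proof}

\subsection{Induction on length}
In the rest of this section we regard diagrams as bimodule maps by means of \(\CF\).

\begin{proposition}\label{pro:idem}
Each \(E_n\) is an idempotent, and its image \(X_n\) has class \(C_n\).
\end{proposition}

\begin{proof}
This is clear for \(n=0\). Assume it for all shorter words. Then \(F_n\) is an idempotent, and by \eqref{eq:C} its image \(Y=X_{n^-}\otimes_RB_{r_n}\) has class \(C_n+\sum_jC_j\). For each column \((n,j)\) consider the degree zero maps
\[
\pi_j=E_jp_{nj}F_n\colon Y\to X_j,\qquad
\iota_j=-\gamma_{nj}F_n\bar p_{nj}E_j\colon X_j\to Y.
\]
By \eqref{eq:hom} and \eqref{eq:orth}, \(\pi_i\iota_j=0\) for \(i\ne j\), and \(\pi_j\iota_j\) is a scalar multiple of \(E_j\). Both \(\pi_j\iota_j\) and \(E_j\) have top entry \(1\), by Lemma~\ref{lem:scalar} and \eqref{eq:near}, so they are equal. Hence the maps \(\iota_j\pi_j=-T_{nj}\) are orthogonal idempotents on \(Y\), with images isomorphic to the \(X_j\). The complementary idempotent is \(E_n\), and its image has class \([Y]-\sum_jC_j=C_n\).
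\end{proof}

\subsection{Proof of Theorem~\ref{th:A}(1)}
We have \(C_{15}b_r=(v+v^{-1})C_{15}\) for all \(r\in S\). By \eqref{eq:hom}, the graded rank of \(\Hom^\bullet(B_\x,X_{15})\) is therefore
\[
([B_\x],C_{15})=(v+v^{-1})^{15}\,(1,C_{15})=(1+v^2)^{15}.
\]
So \(\Hom^0(B_\x,X_{15})\) is one-dimensional. It contains \(E_{15}P_L\) and \(E_{15}P_R\), which both have top entry \(1\) by Lemma~\ref{lem:rex} and \eqref{eq:near}. Hence these two maps are equal. By \eqref{eq:Z}, this says that \(P_L-P_R\) and \(Z\) have the same image under \(\CF\), and so under \(\Lam\). \qed

\section{Expansion in double leaves}\label{sec:dl}

\subsection{Light leaves and triangularity}
We recall the construction from \cite[\S6]{EW16}. Let \(\e\) be a subexpression of \((q_1,\dots,q_m)\), with partial products \(g_k=q_1^{e_1}\cdots q_k^{e_k}\). One builds morphisms \(LL_k\) from \((q_1,\dots,q_k)\) to a reduced word for \(g_k\) by
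\[
LL_0=1,\qquad LL_k=\phi_k\circ(LL_{k-1}\otimes1).
\]
If \(g_{k-1}q_k>g_{k-1}\), then \(\phi_k\) puts a dot on the new strand when \(e_k=0\), and keeps the strand when \(e_k=1\). Otherwise \(\phi_k\) applies a rex morphism to make the word for \(g_{k-1}\) end in \(q_k\), and then a merge when \(e_k=0\), or a merge and a dot when \(e_k=1\). In all cases a further rex morphism may follow. The light leaf is \(LL_\e=LL_m\), and its target is chosen to depend only on \(g_m\). Comparing degrees with \eqref{eq:hecke} gives
\begin{equation}\label{eq:defect}
b_{q_1}\cdots b_{q_m}=\sum_\e v^{\deg LL_\e}H_{g_m}.
\end{equation}

Let \(\mathcal P\) be the set of pairs \(\sigma=(\e,\f)\) of subexpressions of \(\x\) and \(\y\) with a common endpoint. The double leaf of \(\sigma\) is \(\LL_\sigma=\overline{LL_\f}\circ LL_\e\). For \(\sigma'=(\e',\f')\), write \(\sigma'\preceq\sigma\) if all partial products of \(\e'\) and \(\f'\) are at most those of \(\e\) and \(\f\) in the Bruhat order. Let \(A_{\sigma'\sigma}\) be the entry of \(\Lam(\LL_\sigma)\) in column \(\e'\) and row \(\f'\).

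All entries of the generators lie in \(R_0[\Phi^{-1}]\), hence so do those of \(A\). The following property is \cite[Proposition 6.6]{EW16}; we include its short proof.

\begin{lemma}\label{lem:tri}
We have \(A_{\sigma'\sigma}=0\) unless \(\sigma'\preceq\sigma\), and \(A_{\sigma\sigma}\) is a unit in \(R_0[\Phi^{-1}]\).
\end{lemma}

\begin{proof}
Suppose that column \(\e'\) of \(\Lam(LL_\e)\) is nonzero. Then column \((e'_1,\dots,e'_k)\) of \(\Lam(LL_k)\) is nonzero for every \(k\). Its endpoint must occur in a reduced word for \(g_k\), so it is at most \(g_k\).

For \(\e'=\e\), this column can be nonzero only in row \((1,\dots,1)\). Passing from \(k-1\) to \(k\) multiplies that entry by the entry of \(\phi_k\) from \((1,\dots,1,e_k)\) to \((1,\dots,1)\). By Subsection~\ref{ss:loc}, this factor is \(1\) or a root. The same reasoning applies to the rows of \(\Lam(\overline{LL_\f})\), where each factor is \(1\) or the inverse of a root.
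\end{proof}

\subsection{Proof of Theorem~\ref{th:A}(2)}
By Lemma~\ref{lem:tri} the square matrix \(A\) is invertible. So the maps \(\CF(\LL_\sigma)\) are linearly independent over \(R\). By \eqref{eq:defect}, their span has graded rank \(([B_\x],[B_\y])\). By \eqref{eq:hom}, it then has the same finite dimension as \(\Hom^\bullet(B_\x,B_\y)\) in every degree, so the two coincide. (This recovers Libedinsky's basis theorem \cite{Lib15}.) Together with part (1), this gives unique \(c_\sigma\in R\) with
\[
\Lam(P_L)-\Lam(P_R)=\Lam(Z)=\Lam(Z_{H_3}),\qquad Z_{H_3}=\sum_{\sigma\in\mathcal P}c_\sigma\LL_\sigma.
\]

For \(\sigma=(\e,\f)\), let \(z_\sigma\) be the entry of \(\Lam(Z)\) in column \(\e\) and row \(\f\). Then \(Ac=z\), and inverting the triangular matrix \(A\) yields
\begin{equation}\label{eq:coef}
c_\sigma=\sum_{k\ge0}\ \sum_{\sigma=\sigma_0\prec\sigma_1\prec\dots\prec\sigma_k}(-1)^k\,
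\frac{A_{\sigma_0\sigma_1}A_{\sigma_1\sigma_2}\cdots A_{\sigma_{k-1}\sigma_k}\,z_{\sigma_k}}
{A_{\sigma_0\sigma_0}A_{\sigma_1\sigma_1}\cdots A_{\sigma_k\sigma_k}}.
\end{equation}

It remains to prove integrality. The scalars \(\gamma_{nj}\) lie in \(\mathbb Z[\varphi]\), so \(z\) has entries in \(R_0[\Phi^{-1}]\). By \eqref{eq:coef} and Lemma~\ref{lem:tri}, \(c_\sigma\) lies in \(R\cap R_0[\Phi^{-1}]\). This intersection is \(R_0\). Indeed, let \(f\in R\) and \(\beta f\in R_0\) for a root \(\beta=w(\alpha_r)\). Since \(W\) preserves \(R_0\), we have \(\alpha_r\,w^{-1}(f)\in R_0\). As \(\alpha_r\) is one of the variables, \(w^{-1}(f)\in R_0\), and so \(f\in R_0\). Removing the roots from a denominator one at a time gives \(c_\sigma\in R_0\). \qed

\section{Categorification consequences}\label{sec:con}

Both parts of Theorem~\ref{th:A} are identities of matrices over \(R_0[\Phi^{-1}]\). Take a realization of \(H_3\) over a domain \(\Bbbk\), with nonzero simple roots. Suppose that its Cartan matrix is the geometric one with \(\varphi\) replaced by a solution \(\xi\in\Bbbk\) of \(\xi^2=\xi+1\). Sending \(\varphi\) to \(\xi\), and simple roots to simple roots, defines a \(W\)-equivariant homomorphism from \(R_0[\Phi^{-1}]\) to the fraction field of the polynomial ring of the realization. Applying it entrywise shows that both identities hold for that realization.

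In \cite[\S5]{Nec26}, the diagrammatic presentation is completed by imposing \(P_L-P_R=Z_{H_3}\). The deduction of the double leaves and categorification theorems there uses the certificate only through the identity and the integrality in Theorem~\ref{th:A}(2). With \(Z_{H_3}\) defined by \eqref{eq:coef}, those results no longer depend on a machine computation. For this application we use the double-leaf form: we have compared \(Z\) with \(Z_{H_3}\) after localization and as bimodule maps, but not in the pre-Hecke category itself.

\end{document}
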